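\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\medskip\noindent\textit{\underline{#1}}\par\smallskip\noindent}

\title{\bfseries\sffamily All-Pay Auctions without Monotonicity:\\ Uniqueness and Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study all-pay auctions in which bidders' signals are independent conditional on an
unobserved state. The theory of Krishna and Morgan (1997) covers these auctions only under a
condition that makes the equilibrium monotone, and we ask what remains true without it.
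We divide each type's payoff by an \emph{inflated ability}, which absorbs the private
normalizer of her posterior belief. After this rescaling, the advantage of one strategy over
another weakly shrinks when rivals adopt it. We deduce that a symmetric equilibrium exists
and that its outcome is unique, for any number of bidders, any signal distribution, and
private or common values. The revenue advantage over the first-price auction is less robust.
It survives in the mineral rights model with two states, but for every number of bidders it
is reversed on an open set of models with three states and three signals. Finally, when
signals are affiliated but not conditionally independent, uniqueness and the revenue ranking
can both fail with two bidders and private values.
\end{abstract}

\section{Introduction}

In an all-pay auction every bidder pays her bid and only the highest bidder wins. It is the
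standard model of patent races, lobbying and innovation prizes, where the participants'
information is usually correlated.

Consider firms racing for a patent. A favorable test tells a firm that the invention is
valuable, and also that its rivals have probably seen favorable tests. A contest with a
shortlist has the same feature. A strong finalist knows that the cutoff may have been high,
so she expects strong opponents.

Good news therefore pulls a bidder in two directions: the prize is worth more, but a sunk bid
is more likely to be wasted. \citet{KM97} assume that the first force dominates. They require
$v(x,y)f(y\mid x)$ to increase in the bidder's signal $x$, where $y$ is the highest rival
signal, $f$ its conditional density and $v$ the conditional value. They then construct an
increasing symmetric equilibrium and prove that it raises at least as much revenue as the
first-price auction. The condition is demanding. In the two-state model of
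Section~\ref{sec:warm}, no increasing equilibrium exists once there are enough bidders.
Two questions remain. Without the condition, does the auction have a unique symmetric
equilibrium? And does it still outperform the first-price auction? To our knowledge, the only
answers for an arbitrary number of bidders are those of \citet{CMV19}, who assume binary
signals.

\head{Model and Results.}
We consider $n$ bidders whose signals are i.i.d.\ conditional on a state. Signals and states
may be discrete, continuous or multidimensional. A bidder's value is a function of her signal
times a function of the state, which includes private values and common values.

The difficulty is that, without monotonicity, we do not know which types bid against one
another. Our starting point is an idea of \citet{SSYJ22}. In their contest with a shortlist,
each posterior belief is a common kernel divided by a private normalizer, and the normalizer
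can be moved into the player's ability. They use the resulting \emph{inflated ability} to
decide when an increasing equilibrium exists. We use it as a weight. Dividing each type's
payoff by her inflated ability and summing over types gives a single payoff function, in
which rivals matter only through the distribution of bids in each state. This function can be
analyzed state by state, with no information about the order of bids.

Our main result (Theorem~\ref{thm:unique}) is that a symmetric equilibrium exists, and that
all symmetric equilibria induce the same distribution of bids in almost every state. Revenue,
welfare and interim payoffs are therefore unique. The result extends to contests with several
prizes, and in finite models an approximate equilibrium can be computed in polynomial time.

The second question has a negative answer. With common values and two states, we solve the
auction in closed form and the Krishna--Morgan ranking holds. With three states and three
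signals, the first-price auction can raise strictly more, for every $n\ge2$ and by a margin
that does not vanish with $n$ (Theorem~\ref{thm:reverse}). The reason is that the
\emph{lowest} type, who expects little competition, can earn a rent. A two-bidder example
with affiliated private values also reverses the ranking, and shows that conditional
independence cannot be replaced by affiliation in Theorem~\ref{thm:unique}.

\head{Related Literature.}
The closest work is \citet{CMV19}. For binary affiliated signals and interdependent values,
they show that the symmetric equilibrium is unique and leaves bidders lower rents than the
standard auctions do. Hence the all-pay auction raises more when values are common. They also
show that it raises more with two bidders, while with many bidders and private values it may
raise less. We obtain uniqueness for arbitrary signals, under a more restrictive assumption
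on values and with conditional independence. We also show that their rent ranking and their
two-bidder revenue ranking both fail with three signals.

Much of the remaining literature has two bidders. \citet{AL96} and \citet{Ding26} treat
independent values. \citet{Siegel14} and \citet{LP17} study monotone equilibria with
interdependent values. \citet{RT16} construct all symmetric equilibria for finitely many
types by a search that can be complex. \citet{Chi18} considers a binary common value and
discrete signals, and finds multiple symmetric equilibria with the same payoffs. Our warm-up
is a counterpart of his model with $n$ bidders and continuous signals. General existence
theorems are given by \citet{OS23} and \citet{Haimanko23}. We include an existence proof
because it follows from the same inequality as uniqueness and needs no regularity of the
signal distribution.

Several ingredients of our argument are known. Proving uniqueness from a weighted sum of
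payoffs goes back to \citet{Rosen65}, and \citet{EQ20} apply it to smooth contests with
multiplicatively separable values. Our key inequality is the monotonicity condition of
\citet{LL07}. The integration by parts that verifies it for a convex function of rank appears
in \citet{BZ16}, in a mean field game with identical players. The existence proof adapts the
method of \citet{Minty62} to discontinuous payoffs. The equivalence between two-bidder
all-pay auctions and zero-sum games is used by \citet{Pavlov23}.

\head{Organization.}
Section~\ref{sec:model} describes the model, and Section~\ref{sec:beliefs} derives the key
inequality. Section~\ref{sec:warm} solves the two-state case. Section~\ref{sec:unique}
establishes existence and uniqueness, and Section~\ref{sec:revenue} compares revenues.
Section~\ref{sec:ext} drops conditional independence, and Section~\ref{sec:close} concludes.
Proofs that are omitted or sketched in the text are given in full in the Appendix.

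\section{Model and Preliminaries}\label{sec:model}

There are $n\ge2$ bidders. A state $\theta\in\Theta$ is drawn from a prior $\pi$. Given
$\theta$, the signals $x_1,\dots,x_n\in X$ are i.i.d.\ with distribution $F_\theta$. The
spaces $\Theta$ and $X$ are standard Borel, and $m$ is the marginal distribution of a signal.
Bidder $i$ observes only $x_i$, which we call her type. Her value is $v(x_i)u(\theta)$, where
$u$ and $v$ are measurable and strictly positive and $\E[u(\theta)]<\infty$.

Values are \emph{private} if $u\equiv1$ and \emph{common} if $v\equiv1$. A \emph{mineral
rights model} has common values, real states and signals, increasing $u$, and the monotone
likelihood ratio property. The contest of \citet{SSYJ22} is a private-value instance in which
the state is the highest eliminated ability.

Each bidder pays her bid $b\ge0$. The bidder with the $\ell$th highest bid receives $V_\ell$
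times her value, and ties are broken uniformly. We assume that $1=V_1\ge\dots\ge V_n=0$ and
that the gaps $V_\ell-V_{\ell+1}$ decrease in $\ell$. The all-pay auction proper is the case
$V_2=0$, and all revenue comparisons refer to it. A bidder who beats each rival independently
with probability $q$ has expected prize
\[
\Phi(q):=\sum_{j=0}^{n-1}V_{n-j}\binom{n-1}{j}q^j(1-q)^{n-1-j}.
\]
The coefficients of this Bernstein polynomial are increasing and convex in $j$. So $\Phi$ is
strictly increasing, $\Phi'\le n-1$, and either $\Phi(q)=q$ or $\Phi$ is strictly convex. For
the auction proper, $\Phi(q)=q^{n-1}$.

\head{Strategies.}
A strategy $\sigma$ is a Markov kernel from $X$ to $[0,\infty)$. It need not be pure or
increasing. In state $\theta$ it induces the bid distribution
$B^\sigma_\theta(b):=\int\sigma([0,b]\mid x)\,F_\theta(dx)$. Let $R^\sigma_\theta(b)$ be the
expected prize of a bid $b$ in state $\theta$ when all rivals use $\sigma$. It increases in
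$b$ and lies between $\Phi(B^\sigma_\theta(b-))$ and $\Phi(B^\sigma_\theta(b))$.

\head{Equilibrium.}
The payoff of type $x$ from bidding $b$ against $\sigma$ is
\[
U(x,b\mid\sigma):=v(x)\,\E\big[u(\theta)R^\sigma_\theta(b)\mid x\big]-b .
\]
A strategy $\tau$ is a \emph{best response} to $\sigma$ if, for $m$-almost every $x$, the
measure $\tau(\cdot\mid x)$ is concentrated on maximizers of $U(x,\cdot\mid\sigma)$. A
\emph{symmetric equilibrium} is a best response to itself.

\head{Notation.}
We write $\E^\tau$ for the expectation when the bid is drawn from $\tau(\cdot\mid x)$, and
$\bar\Phi:=\int_0^1\Phi=\frac1n\sum_\ell V_\ell$. Monotonicity is weak unless we say
otherwise.

\section{Posterior Beliefs and Inflated Abilities}\label{sec:beliefs}

Suppose for a moment that $F_\theta$ has density $f(\cdot\mid\theta)$ with respect to a
measure $\nu$, and let $f(x):=\int f(x\mid\theta)\pi(d\theta)$. The posterior of type $x$ is
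the common kernel $f(x\mid\theta)\pi(d\theta)$ divided by the private normalizer $f(x)$. Hence
\begin{equation}\label{eq:inflated}
U(x,b\mid\sigma)=\alpha(x)\int u(\theta)R^\sigma_\theta(b)f(x\mid\theta)\,\pi(d\theta)-b,
\qquad \alpha(x):=\frac{v(x)}{f(x)} .
\end{equation}
Following \citet{SSYJ22}, we call $\alpha(x)$ the \emph{inflated ability}. In their contest,
with $\nu$ the prior over abilities, $f(x)$ is proportional to the probability of admission.

Dividing \eqref{eq:inflated} by $\alpha(x)$ does not change the preferences of type $x$. It
moves everything private into the cost and leaves only the common kernel in the prize term.
Averaging over bids drawn from $\tau$ and integrating against $\nu$ gives
\begin{equation}\label{eq:W}
W(\tau,\sigma):=\E\Big[u(\theta)\int R^\sigma_\theta\,dB^\tau_\theta\Big]-C(\tau),
\qquad C(\tau):=\E^\tau\Big[\frac{b}{v(x)}\Big].
\end{equation}
Equivalently, $W(\tau,\sigma)=\E^\tau[U(x,b\mid\sigma)/v(x)]$. This definition needs no
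densities, and we use it from now on. Let $\Sigma$ be the set of strategies with
$C(\tau)<\infty$. Let $\Sigma_0\subset\Sigma$ consist of those for which $B^\tau_\theta$ is
atomless for almost every $\theta$. Both sets are convex, and $W$ is affine in its first
argument. By symmetry,
\begin{equation}\label{eq:diag}
W(\sigma,\sigma)=\bar\Phi\,\E[u]-C(\sigma)\qquad\text{for all }\sigma\in\Sigma .
\end{equation}

\begin{lemma}[Aggregation]\label{lem:agg}
A strategy $\tau$ is a best response to $\sigma$ if and only if $\tau\in\Sigma$ and $\tau$
maximizes $W(\cdot,\sigma)$ over $\Sigma$.
\end{lemma}

The next result says that the advantage of $\sigma$ over $\tau$ is no larger when the rivals
use $\sigma$ than when they use $\tau$.

\begin{proposition}[Congestion]\label{prop:cong}
For all $\sigma,\tau\in\Sigma_0$,
\begin{equation}\label{eq:cong}
W(\sigma,\sigma)-W(\tau,\sigma)\;\le\;W(\sigma,\tau)-W(\tau,\tau).
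\end{equation}
If $\Phi$ is linear, equality always holds. If $\Phi$ is strictly convex, equality holds if
and only if $B^\sigma_\theta=B^\tau_\theta$ for almost every $\theta$.
\end{proposition}

\begin{proof}
The cost terms cancel, so the left side minus the right side equals $\E[u(\theta)Q_\theta]$,
where
\[
Q_\theta:=\int\big(\Phi(B^\sigma_\theta)-\Phi(B^\tau_\theta)\big)\,
d\big(B^\sigma_\theta-B^\tau_\theta\big).
\]
Fix a state in which both distributions are atomless. Put $D:=B^\sigma_\theta-B^\tau_\theta$
and $g:=\int_0^1\Phi'\big(sB^\sigma_\theta+(1-s)B^\tau_\theta\big)ds$. Then
$\Phi(B^\sigma_\theta)-\Phi(B^\tau_\theta)=gD$. The function $D$ is continuous, has bounded
variation, and vanishes at $0$ and at $\infty$. The function $g$ is bounded and continuous,
and it increases in $b$ because $\Phi$ is convex. Integrating by parts,
\[
Q_\theta=\tfrac12\int g\,d(D^2)=-\tfrac12\int D^2\,dg\le0 .
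\]
If $\Phi$ is linear, $g$ is constant and $Q_\theta=0$. Suppose that $\Phi$ is strictly convex
and $D(b_1)\ne0$. Let $b_0<b_1$ be the last zero of $D$ before $b_1$. At least one of the two
distribution functions is larger at $b_1$ than at $b_0$, so $g(b_1)>g(b_0)$. Since $D^2>0$ on
$(b_0,b_1]$, we get $Q_\theta<0$.
\end{proof}

The weights are essential here. In the unweighted expected payoff, the factor $v(x)$
multiplies the prize, and the prize term is no longer a function of the distributions
$B_\theta$ alone.

\section{Warm Up: Common Values and Two States}\label{sec:warm}

We first solve a case in which the equilibrium is not monotone. Let $v\equiv1$, $V_2=0$ and
$\Theta=\{0,1\}$, with a full-support prior and values $0<u_0<u_1$. Signals lie in $[0,1]$ and
have continuous positive densities $f_0,f_1$, with $f_1/f_0$ strictly increasing. We also
write $F_0,F_1$ for the distribution functions. Put $k:=n-1$ and
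\[
p(x):=\Pr(\theta=1\mid x),\qquad \omega(x):=u_1F_1(x)^k-u_0F_0(x)^k .
\]
The ratio $F_1/F_0$ increases strictly to $1$. So there is $\hat x\in[0,1)$ such that $\omega$
is negative on $(0,\hat x)$, vanishes at $\hat x$, and increases on $[\hat x,1]$. Let
$\hat b:=u_0F_0(\hat x)^k=u_1F_1(\hat x)^k$.

\begin{proposition}[Two States]\label{prop:two}
The following strategy is a symmetric equilibrium. Every type $x<\hat x$ bids $\hat bS^k$,
with $S$ uniform on $[0,1]$. Every type $x\ge\hat x$ bids
\[
a(x):=u_0F_0(x)^k+\int_{\hat x}^xp(t)\,d\omega(t).
\]
Type $x$ earns $\int_0^x\max\{\omega,0\}\,dp$. For $x>0$, this is strictly less than she earns
in the increasing equilibrium of the first-price auction. Hence the all-pay auction raises
strictly more revenue.
\end{proposition}

The low types pool so that $u_\theta B_\theta(b)^k=b$ in both states for all $b\le\hat b$. On
this range beliefs are irrelevant and every type earns zero. The pool is nonempty exactly when
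$u_1(f_1(0)/f_0(0))^{k}<u_0$. Since $f_1(0)<f_0(0)$, this holds for all large $n$.

The strategy is not unique, because the pooled types can be rearranged in any way that
preserves $B_0$ and $B_1$. The next section shows that this is the only freedom. In
particular, no strictly increasing equilibrium exists when $\hat x>0$, since such a strategy
cannot hold $B_1/B_0$ constant on $(0,\hat b]$.

\section{Existence and Uniqueness of Equilibrium}\label{sec:unique}

We return to the general model of Section~\ref{sec:model}.

\begin{theorem}[Unique Equilibrium Outcome]\label{thm:unique}
For any $n\ge2$,
\begin{enumerate}
\item[(i)] a symmetric equilibrium exists, and every symmetric equilibrium lies in $\Sigma_0$;
\item[(ii)] if $\sigma_1$ and $\sigma_2$ are symmetric equilibria, then
$B^{\sigma_1}_\theta=B^{\sigma_2}_\theta$ for almost every $\theta$.
\end{enumerate}
Consequently, all symmetric equilibria yield the same joint distribution of the state and the
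$n$ bids, the same payoff for almost every type, and the same expected revenue and welfare.
\end{theorem}

\begin{proof}[Proof Sketch]
A bidder would break any tie by bidding slightly more, so equilibria lie in $\Sigma_0$. For
two equilibria, the left side of \eqref{eq:cong} is nonnegative and the right side is
nonpositive, so both are zero. When $\Phi$ is strictly convex, this proves (ii).

When $\Phi$ is linear, as it is with two bidders, we learn only that each equilibrium is a
best response to the other. We then show that bids have square-integrable densities
$\beta_1,\beta_2$ away from zero. Small shifts of the bids reveal that the inner product
$\langle\beta_i,\beta_j\rangle$ does not depend on $j$, which forces $\beta_1=\beta_2$.

For existence, we look for a strategy that does at least as well as $\tau$ against $\tau$,
for every $\tau\in\Sigma_0$. Each of these constraints is closed, and
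Proposition~\ref{prop:cong} shows that any finitely many can be met. A strategy that meets all
of them has no ties and is an equilibrium.
\end{proof}

The theorem makes no use of an order on signals. When the increasing equilibrium of
\citet{KM97} exists in our model, it follows that every symmetric equilibrium, pure or mixed,
has the same outcome. Two sharper statements are available.

\begin{corollary}\label{cor:sharp}
\begin{enumerate}
\item[(i)] Suppose that every bounded measurable $h$ with $\E[h(x)\mid\theta]=0$ almost surely
is zero $m$-almost everywhere. Then the symmetric equilibrium strategy is unique up to a null
set of types.
\item[(ii)] If $n=2$, then in every equilibrium, symmetric or not, both bidders have the bid
distributions of Theorem~\ref{thm:unique}.
\end{enumerate}
\end{corollary}

Part (i) applies, for example, when the state is normal and each signal is the state plus
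normal noise. Part (ii) does not extend to $n\ge3$, where asymmetric equilibria exist even
under complete information \citep{BKV96}.

\subsection{Computing the Equilibrium}

Inequality \eqref{eq:cong} also removes the need to search over the supports of the types.

\begin{proposition}[Computation]\label{prop:comp}
Suppose that $\Theta$ and $X$ are finite and $u,v\le1$. For any $\varepsilon\in(0,1)$, one can
compute a strategy $\sigma$ such that, when all bidders use $\sigma$, no deviation raises a
bidder's ex ante payoff by more than $\varepsilon$. The number of arithmetic operations is
polynomial in $n$, $|\Theta|$, $|X|$ and $1/\varepsilon$.
\end{proposition}

\section{Revenue Ranking}\label{sec:revenue}

In the mineral rights model, the Krishna--Morgan ranking holds with two signals \citep{CMV19}
and with two states (Proposition~\ref{prop:two} and Theorem~\ref{thm:unique}). It fails in the
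smallest case that these results leave open. The first-price auction there has a symmetric
equilibrium \citep{MW82,Wang91}, and our comparison applies to every such equilibrium.

\begin{theorem}[Reversal of the Ranking]\label{thm:reverse}
For every $n\ge2$, there is a nonempty open set of mineral rights models with three states and
three signals in which every symmetric equilibrium of the first-price auction raises at least
$1/300$ more than every symmetric equilibrium of the all-pay auction. These models have full
support, strictly increasing likelihood ratios, and strictly increasing values below $9$.
\end{theorem}

\begin{proof}[Proof Sketch]
We perturb the following model, in which the states are equally likely and $\lambda:=1/(4n)$.
\begin{equation}\label{eq:model}
\begin{array}{ccccc}
\toprule
\theta & u(\theta) & F_\theta(L) & F_\theta(M) & F_\theta(H)\\
\midrule
0 & 1 & \lambda & 1-\lambda & 0\\
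1 & 1 & 0 & 1/2 & 1/2\\
2 & 8 & 0 & 0 & 1\\
\bottomrule
\end{array}
\end{equation}
In both auctions, revenue is $\E[u]$ minus the bidders' total payoff. Types $L$ and $M$ know
that the value is $1$, and in the first-price auction they bid $1$. Type $H$ can then profit
only in state $2$, where all her rivals are also of type $H$, and competition removes this
profit. So the first-price auction extracts the whole surplus.

In the all-pay auction, look at the highest bid of type $M$. If this bid often beats type $H$,
then $H$ earns a rent by copying it. Otherwise it often loses in state $1$, and $M$ must be
compensated by a profit in state $0$. Type $L$ knows that the state is $0$, so she earns a
rent by copying it.
\end{proof}

In an increasing equilibrium the lowest type never wins, and rents accumulate from the bottom
up. Here the lowest signal carries useful information, namely that competition is weak. That
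information is worthless in the first-price auction, where losing is free. We have not tried
to optimize the constant $1/300$.

\section{Extension: Affiliation without Conditional Independence}\label{sec:ext}

We now allow signals that are affiliated but not conditionally independent. There are two
bidders and one prize. The types $L,M,H$ have private values $t,1,2$, where
$17/18\le t<1$. The pair of types $(x,y)$ has probability $K(x,y)/79$, where
\[
K=\begin{pmatrix}4&12&1\\12&36&6\\1&6&1\end{pmatrix}.
\]
All adjacent $2\times2$ minors are nonnegative and all entries are positive, so types are
affiliated. They are not conditionally i.i.d., because $\det K=-36$ and $K$ would then be
positive semidefinite. The normalizers are the row sums, so the inflated abilities are
$\alpha=(t/17,\,1/54,\,2/8)$.

\begin{proposition}[Affiliated Private Values]\label{prop:aff}
\begin{enumerate}
\item[(i)] If $t=49/50$, the all-pay auction has a unique equilibrium, and its revenue is
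less than $1$. The monotone equilibrium of the first-price auction raises more than $1$.
\item[(ii)] If $t=17/18$, the all-pay auction has symmetric equilibria with revenues $236/237$
and $240/237$.
\end{enumerate}
\end{proposition}

On the columns $L$ and $M$, the first row of $K$ is one third of the second. So the order of
these two types is decided by comparing $\alpha(L)/3$ with $\alpha(M)$. In part (i) the
inflated ability of $L$ is high enough that she always outbids $M$, although her value is
lower. Part (ii) is the knife-edge case in which either order is an equilibrium.

\section{Closing Remarks}\label{sec:close}

The monotonicity condition of \citet{KM97} is not needed for the all-pay auction to make a
definite prediction. With conditionally independent signals, and private or common values,
the symmetric equilibrium outcome is always unique. The condition cannot be dropped from
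their revenue ranking, which fails in the mineral rights model for every number of bidders.

Our uniqueness theorem does not cover values that are not of the form $v(x)u(\theta)$, or
prizes for which $\Phi$ is not convex. We also do not know whether the revenue ranking holds
for two bidders whose private values are both affiliated and conditionally independent.

\newpage
\appendix
\begin{center}\textbf{\LARGE Appendix}\end{center}

Appendix~\ref{app:proofs} proves the results stated in the text. It uses two auxiliary lemmas,
which are proved in Appendix~\ref{app:aux}.

\section{Proofs}\label{app:proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:agg}}]
Let $\tau$ be a best response. Bidding zero yields a nonnegative payoff, so under $\tau$ we
have $b/v(x)\le\E[u\mid x]$ almost surely, and $C(\tau)\le\E[u]$. Since $\tau$ maximizes the
payoff of almost every type, it maximizes $W(\cdot,\sigma)$.

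Conversely, let $\tau\in\Sigma$ maximize $W(\cdot,\sigma)$, and put
$\bar U(x):=\int U(x,b\mid\sigma)\,\tau(db\mid x)$. For a rational $r\ge0$ and an integer
$j\ge1$, let $A$ be the set of types with $v(x)\ge1/j$ and $U(x,r\mid\sigma)>\bar U(x)$.
Switching to the bid $r$ on $A$ gives a strategy in $\Sigma$, and strictly raises $W$ unless
$m(A)=0$. So for almost every $x$, $\bar U(x)\ge U(x,r\mid\sigma)$ for all rational $r$.
Since $U(x,r\mid\sigma)\ge U(x,b\mid\sigma)-(r-b)$ for $r>b$, we get
$\bar U(x)=\sup_bU(x,b\mid\sigma)$. Hence $\tau(\cdot\mid x)$ is concentrated on maximizers.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:two}}]
We have $a(\hat x)=\hat b$ and $da=(1-p)u_0\,dF_0^k+p\,u_1\,dF_1^k$, so $a$ is continuous and
strictly increasing. If $\hat x>0$ and $b\le\hat b$, then
$B_\theta(b)=F_\theta(\hat x)(b/\hat b)^{1/k}$. Thus $u_\theta B_\theta(b)^k=b$, and every
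type earns zero from such a bid. From the bid $a(z)$ with $z\ge\hat x$, type $x$ earns
\[
u_0F_0(z)^k+p(x)\omega(z)-a(z)=\int_{\hat x}^z\big(p(x)-p(t)\big)\,d\omega(t).
\]
Since $p$ increases, and $\omega$ increases on $[\hat x,1]$, this is maximized at
$z=\max\{x,\hat x\}$. Bids above $a(1)$ are worse than $a(1)$. So the strategy is an
equilibrium, and integration by parts gives the stated payoff.

By Theorem~14 of \citet{MW82}, the first-price auction has a symmetric equilibrium with a
strictly increasing bid function $\phi$. Each bid is an average of conditional expectations
of $u$, so $u_0<\phi(x)<u_1$ for $x\in(0,1)$. The payoff of type $x$ is
\[
U_F(x)=\max_z\Big\{(1-p(x))\big(u_0-\phi(z)\big)F_0(z)^k+p(x)\big(u_1-\phi(z)\big)F_1(z)^k\Big\},
\]
with the maximum attained at $z=x$. This is a convex function of $p(x)$ with subgradient
\[
s(x):=\big(u_1-\phi(x)\big)F_1(x)^k+\big(\phi(x)-u_0\big)F_0(x)^k
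=\omega(x)+\phi(x)\big(F_0(x)^k-F_1(x)^k\big).
\]
On $(0,1)$, the first expression shows that $s>0$, and the second shows that $s>\omega$
because $F_0>F_1$. Since $U_F(0)=0$, we get
$U_F(x)=\int_0^xs\,dp>\int_0^x\max\{\omega,0\}\,dp$ for $x>0$. In both auctions revenue is
$\E[u]$ minus the bidders' total payoff.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:unique}}]
For $\tau\in\Sigma$ and $\delta>0$, let $\tau^\delta$ be the strategy that draws a bid from
$\tau$ and adds $\delta v(x)S$, where $S$ is independent and uniform on $(0,1)$. Then
$\tau^\delta\in\Sigma_0$ and $C(\tau^\delta)=C(\tau)+\delta/2$. In particular, $\Sigma_0$ is
nonempty. The new bid is strictly higher than the old one, so for every $\sigma$,
\begin{equation}\label{eq:perturb}
B^{\tau^\delta}_\theta(b)\le B^\tau_\theta(b-),\qquad
W(\tau^\delta,\sigma)\ge\E\Big[u\int\Phi(B^\sigma_\theta)\,dB^\tau_\theta\Big]-C(\tau)-\frac\delta2
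\ge W(\tau,\sigma)-\frac\delta2 .
\end{equation}

\step{Step 1: Every symmetric equilibrium lies in $\Sigma_0$.}
Let $\sigma$ be a symmetric equilibrium. By Lemma~\ref{lem:agg}, $\sigma\in\Sigma$ and
$W(\sigma^\delta,\sigma)\le W(\sigma,\sigma)$. Using \eqref{eq:diag} and \eqref{eq:perturb} and
letting $\delta\to0$, we obtain
$\E[u\int\Phi(B^\sigma_\theta)\,dB^\sigma_\theta]\le\bar\Phi\,\E[u]$. Since $u>0$,
Lemma~\ref{lem:ties} shows that $B^\sigma_\theta$ is atomless for almost every $\theta$.

\step{Step 2: Uniqueness when $\Phi$ is strictly convex.}
Let $\sigma_1,\sigma_2$ be symmetric equilibria. By Step~1, \eqref{eq:cong} applies with
$(\sigma,\tau)=(\sigma_1,\sigma_2)$. Its left side is nonnegative and its right side is
nonpositive, so both are zero. If $\Phi$ is strictly convex, Proposition~\ref{prop:cong}
gives (ii).

\step{Step 3: Uniqueness when $\Phi$ is linear.}
Now $\Phi(q)=q$. Since both sides of \eqref{eq:cong} are zero, $\sigma_i$ maximizes
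$W(\cdot,\sigma_j)$ for all $i,j\in\{1,2\}$. Write $B_i:=B^{\sigma_i}_\theta$, and $B_i(I)$ for
the mass of an interval $I$. For $\varepsilon>0$, let $\mathcal H_\varepsilon$ be the $L^2$
space of $\Theta\times(\varepsilon,\infty)$ with the measure $u(\theta)\pi(d\theta)\,db$.

We first show that $B_i$ has a density in $\mathcal H_\varepsilon$. Modify $\sigma_i$ by
adding $\delta>0$ to every bid above $\varepsilon$. This raises $C$ by at most
$\delta C(\sigma_i)/\varepsilon$ and is not profitable against $\sigma_i$. Hence
\[
\E\Big[u\int_\varepsilon^\infty\big(B_i(b+\delta)-B_i(b)\big)\,dB_i(b)\Big]
\le\frac{\delta\,C(\sigma_i)}{\varepsilon}.
\]
Partition $(\varepsilon,\infty)$ into consecutive intervals $I$ of length $\delta$. The inner
integral over $I$ is at least $\int_I(B_i(\sup I)-B_i(b))\,dB_i(b)=B_i(I)^2/2$. So the step
function equal to $B_i(I)/\delta$ on each $I$ has squared norm at most
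$2C(\sigma_i)/\varepsilon$ in $\mathcal H_\varepsilon$. Let $\beta_i$ be a weak limit point of
these step functions along $\delta=2^{-r}$. Test it against the indicators of sets $A\times I$,
where $A\subset\Theta$ is measurable and $I$ belongs to one of the partitions. This gives
$\int_I\beta_i(\theta,b)\,db=B_i(I)$ for almost every $\theta$. So $\beta_i(\theta,\cdot)$ is a
density of $B_i$ on $(\varepsilon,\infty)$.

Next, modify $\sigma_i$ by adding $\delta\in(-\varepsilon,\varepsilon)$ to every bid above
$2\varepsilon$. This is not profitable against $\sigma_j$, so
\[
\E\Big[u\int_{2\varepsilon}^\infty\big(B_j(b+\delta)-B_j(b)\big)\beta_i\,db\Big]\le\delta c_i,
\qquad c_i:=\E^{\sigma_i}\Big[\frac{\ind\{b>2\varepsilon\}}{v(x)}\Big]<\infty .
\]
The quotient $(B_j(b+\delta)-B_j(b))/\delta$ is the average of $\beta_j$ between $b$ and
$b+\delta$. By the continuity of translations in $L^2$, it converges to $\beta_j$ in
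$\mathcal H_{2\varepsilon}$. Dividing by $\delta$ and letting $\delta\to0$ from each side gives
$\langle\beta_j,\beta_i\rangle=c_i$ in $\mathcal H_{2\varepsilon}$ for all $i,j$. Therefore
\[
\|\beta_1-\beta_2\|^2=\langle\beta_1-\beta_2,\beta_1\rangle-\langle\beta_1-\beta_2,\beta_2\rangle=0 .
\]
Since $\varepsilon$ is arbitrary and there are no atoms at zero, (ii) follows.

\step{Step 4: A strategy that does well against all of $\Sigma_0$.}
For $\tau\in\Sigma_0$, define
\[
\mathcal K_\tau:=\{\sigma\in\Sigma: W(\sigma,\tau)\ge W(\tau,\tau)\}.
\]
Give $X$ a Polish topology that generates its $\sigma$-algebra. Identify each strategy with
the law of $(x,b)$, a probability measure on $X\times[0,\infty)$ with first marginal $m$, and
use the weak topology. We rely on a standard fact about such measures \citep{Balder88}: the
map $\sigma\mapsto\E^\sigma[h(x,b)]$ is upper semicontinuous if $h$ is measurable, continuous
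in $b$, and bounded above by an $m$-integrable function of $x$.

The function $h(x,b)=\E[u\,\Phi(B^\tau_\theta(b))\mid x]-b/v(x)$ has these properties outside
a null set of types, because $\tau\in\Sigma_0$. So $\mathcal K_\tau$ is closed. On
$\mathcal K_\tau$ we have $C(\sigma)\le\E[u]-W(\tau,\tau)$, and for every $r>0$,
\[
{\Pr}^\sigma(b>r^2)\le\Pr(v(x)>r)+C(\sigma)/r .
\]
So $\mathcal K_\tau$ is tight, and hence compact.

Take $\tau_1,\dots,\tau_N\in\Sigma_0$. On their convex hull, $W$ is affine in its first
argument and polynomial in the mixing weights of its second. By Kakutani's theorem, the hull
contains some $\sigma$ with $W(\sigma,\sigma)\ge W(\tau_j,\sigma)$ for all $j$. By
\eqref{eq:cong}, $\sigma\in\mathcal K_{\tau_j}$ for all $j$. The compact sets $\mathcal K_\tau$
thus have the finite intersection property, and some $\sigma^*$ belongs to all of them.

\step{Step 5: $\sigma^*$ is a symmetric equilibrium.}
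Write $B^*_\theta:=B^{\sigma^*}_\theta$ and take $\tau=(\sigma^*)^\delta$. By
\eqref{eq:perturb}, Step~4 and \eqref{eq:diag},
\[
\E\Big[u\int\Phi\big(B^*_\theta(b-)\big)\,dB^*_\theta(b)\Big]-C(\sigma^*)
\ge W(\sigma^*,\tau)\ge W(\tau,\tau)=\bar\Phi\,\E[u]-C(\sigma^*)-\frac\delta2 .
\]
Letting $\delta\to0$ and applying Lemma~\ref{lem:ties} shows that $\sigma^*\in\Sigma_0$.

Now take any $\tau\in\Sigma$ and put $\rho:=(1-s)\sigma^*+s\tau^\delta$ for $s\in(0,1)$. Then
$\rho\in\Sigma_0$, so
\[
W(\sigma^*,\rho)\ge W(\rho,\rho)=(1-s)W(\sigma^*,\rho)+sW(\tau^\delta,\rho).
\]
Hence $W(\sigma^*,\rho)\ge W(\tau^\delta,\rho)$. Letting $s\to0$, dominated convergence and
\eqref{eq:perturb} give
\[
W(\sigma^*,\sigma^*)\ge W(\tau^\delta,\sigma^*)\ge W(\tau,\sigma^*)-\delta/2 .
\]
Since $\delta$ is arbitrary, Lemma~\ref{lem:agg} shows that $\sigma^*$ is an equilibrium.

\medskip
For the last sentence of the theorem, note that bids are i.i.d.\ with distribution $B_\theta$
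given $\theta$, and that $U(x,\cdot\mid\sigma)$ depends on $\sigma$ only through these
distributions. Welfare is the sum of revenue and the bidders' payoffs.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:sharp}}]
For (i), apply the hypothesis to $h(x)=\sigma_1([0,r]\mid x)-\sigma_2([0,r]\mid x)$ for each
rational $r$. Part (ii) follows from Lemma~\ref{lem:zero} and Theorem~\ref{thm:unique}.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:comp}}]
Discard types of probability zero. Let $h:=1/\lceil4/\varepsilon\rceil$ and $N:=1+1/h$, and
define the cells $I_j:=[(j-1)h,jh]$ for $j=1,\dots,N$. We use strategies in which type $x$
picks cell $j$ with probability $z(x,j)$ and bids uniformly in it. They form a convex subset
$Z$ of $\Sigma_0$. Its diameter is at most $\sqrt2$ under the inner product
$\langle z,z'\rangle:=\sum_xm(x)\sum_jz(x,j)z'(x,j)$.

Let $A(z)(x,j)$ be the average of $-U(x,b\mid z)/v(x)$ over $b\in I_j$, so that
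$W(z',z)=-\langle A(z),z'\rangle$. By \eqref{eq:cong}, $A$ is a monotone operator:
$\langle A(z)-A(z'),z-z'\rangle\ge0$. Put
$e(\theta):=\E[\|z(x,\cdot)-z'(x,\cdot)\|_1\mid\theta]$. Since $u\le1$ and $\Phi'\le n$,
\[
|A(z)(x,j)-A(z')(x,j)|\le n\,\E[e(\theta)\mid x].
\]
By Jensen's inequality and Cauchy--Schwarz, $A$ is Lipschitz with constant $\Lambda:=nN$.

For a monotone $\Lambda$-Lipschitz operator on a compact convex set of diameter at most
$\sqrt2$, $T$ steps of the extragradient method return a point $z$ with
$\langle A(y),z-y\rangle\le c\Lambda/T$ for all $y$, where $c$ is an absolute constant
\citep{Nem04}. Taking $y=z+T^{-1/2}(z'-z)$ gives, for every $z'\in Z$,
\[
W(z',z)-W(z,z)=\langle A(z),z-z'\rangle\le(c+2)\Lambda/\sqrt T .
\]
This is at most $\varepsilon/2$ for some $T=O(n^2/\varepsilon^4)$. Let each type choose her
best cell in $z'$. Every type's gain is then nonnegative, and $v\le1$, so no deviation within
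$Z$ raises the ex ante payoff by more than $\varepsilon/2$.

A bid above $1$ is worse than zero. A bid in $I_j$ with $j<N$ earns at most
$2h\le\varepsilon/2$ more than a uniform bid in $I_{j+1}$. So no deviation gains more than
$\varepsilon$. Each step of the method integrates polynomials of degree at most $n-1$ and
projects onto $|X|$ simplices, which takes polynomially many operations.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:reverse}}]
Put $k:=n-1$. Consider any sequence of full-support models whose priors, likelihoods and
values converge to those of \eqref{eq:model}. In each model, fix a symmetric equilibrium of
each auction. We show that the bidders' total payoff tends to zero in the first-price auction
and has limit inferior at least $1/288$ in the all-pay auction.

\step{Step 1: The first-price auction.}
Let $\underline u$ be the lowest value. We claim that bids are almost surely at least
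$\underline u$. By full support, the bid distributions in all states have the same support and
the same atoms. Suppose that the lowest point $b_0$ of this support is below $\underline u$.
If $b_0$ is an atom, a type who bids it gains by bidding slightly more, since winning is
profitable in every state. Otherwise some type has optimal bids that decrease to $b_0$, so her
payoff is zero, although the bid $(b_0+\underline u)/2$ earns a positive payoff. This proves
the claim. Each type $x\in\{L,M\}$ therefore earns at most $\E[u-\underline u\mid x]$, which
tends to zero.

Let $U_H$ be the payoff of type $H$, and let $b$ be the lowest point of her support. Put
$l_\theta:=B_\theta(b-)$, $r_\theta:=B_\theta(b)$ and $\xi_\theta:=F_\theta(\{L,M\})$. As a bid
decreases to $b$, its payoff to $H$ tends to $U^+:=\E[(u-b)r_\theta^k\mid H]\le U_H$. If $H$
has no atom at $b$, then $U_H=U^+$ and $r_\theta\le\xi_\theta$. If she has an atom at $b$,
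then uniform tie-breaking gives
$U_H=\E[(u-b)\frac1n\sum_{j=0}^kl_\theta^jr_\theta^{k-j}\mid H]$, and so
\[
kU_H\le nU_H-U^+=\E\Big[(u-b)\sum_{j=1}^kl_\theta^jr_\theta^{k-j}\,\Big|\,H\Big]
\le k\,\E\big[(u-\underline u)\,l_\theta\mid H\big],
\]
where $l_\theta\le\xi_\theta$. In both cases $U_H\le\E[(u-\underline u)\xi_\theta\mid H]$. This
tends to zero, because in \eqref{eq:model} we have $u=\underline u$ in states $0$ and $1$, and
$\xi_2=0$.

\step{Step 2: The all-pay auction.}
By Theorem~\ref{thm:unique}, bids have no atoms, so payoffs are continuous in the bid. Hence
the highest point $b_M$ of the support of type $M$ is optimal for her, and
$b_M\le\E[u\mid M]$. Pass to a subsequence along which the total payoff tends to its limit
inferior, $b_M$ tends to some $b^*\le1$, and the probabilities that $L$ and $H$ bid at most
$b_M$ tend to some $\gamma_L$ and $\gamma_H$. The payoff from bidding $b_M$ in state $\theta$
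then tends to $y_\theta$, where
\[
y_0=(1-\lambda+\lambda\gamma_L)^k-b^*,\qquad
y_1=\Big(\frac{1+\gamma_H}2\Big)^k-b^*,\qquad
y_2=8\gamma_H^k-b^* .
\]
Every type can bid $b_M$, and every equilibrium payoff is nonnegative. So the limit of the
total payoff is at least
\[
\max\Big\{\frac{n\lambda}{3}\,y_0,\ \frac n3\Big(\frac{y_1}2+y_2\Big)\Big\},
\]
where the two terms come from types $L$ and $H$. Since $b_M$ is optimal for $M$, we also have
$(1-\lambda)y_0+y_1/2\ge0$.

If $\gamma_H^k>1/4$, then $y_2\ge1$ and $y_1\ge-1$, so the second term is at least $n/6$.
If $\gamma_H^k\le1/4$, then convexity gives $((1+\gamma_H)/2)^k\le(1+\gamma_H^k)/2\le5/8$,
while $(1-\lambda)^k\ge1-k\lambda\ge3/4$. Hence $y_1\le y_0-1/8$, and the inequality for $M$
gives $(3/2-\lambda)y_0\ge1/16$. So $y_0\ge1/24$, and the first term is at least $1/288$.

\step{Step 3: The open set.}
Revenue in each auction is $\E[u]$ minus the total payoff. By Steps~1 and~2, the revenue gap
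is at least $1/300$ in every full-support model in some neighborhood of \eqref{eq:model}. The
remaining properties in the theorem are strict inequalities, so it suffices to find one model
in this neighborhood that has them. Take a uniform prior, $u=(1,1+\eta,8)$, and
\[
F_0\propto(\lambda,\,1-\lambda,\,\eta^3),\qquad
F_1\propto(\eta,\,\tfrac12,\,\tfrac12),\qquad
F_2\propto(\eta^3,\,\eta,\,1).
\]
The four adjacent minors are $\lambda/2-\eta(1-\lambda)$, $(1-\lambda-\eta^3)/2$,
$\eta^2-\eta^3/2$ and $(1-\eta)/2$. All are positive for small $\eta>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:aff}}]
If a rival of type $y$ bids according to an atomless distribution $G_y$, then type $x$ earns
$\alpha(x)\sum_yK(x,y)G_y(b)-b$. Consider strategies in which each type $y$ bids uniformly on
her own interval of length $\alpha(y)K(y,y)$, and the three intervals are placed consecutively
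from zero. The lengths for $L,M,H$ are $4t/17$, $2/3$ and $1/4$. The slope of the payoff of
type $x$ on the interval of type $y$ is
\[
\begin{array}{cccc}
\toprule
 & y=L & y=M & y=H\\
\midrule
x=L & 0 & 18t/17-1 & 4t/17-1\\
x=M & 17/(18t)-1 & 0 & -5/9\\
x=H & 17/(16t)-1 & 5/4 & 0\\
\bottomrule
\end{array}
\]
For $17/18\le t<1$, the order $M,L,H$ is an equilibrium, since each payoff increases up to the
type's own interval and decreases after it. Call this strategy $\sigma$. Its revenue is
\[
\frac2{79}\Big[54\cdot\frac13+17\Big(\frac23+\frac{2t}{17}\Big)
+8\Big(\frac23+\frac{4t}{17}+\frac18\Big)\Big]
=\frac1{79}\Big(\frac{214}3+\frac{132t}{17}\Big).
\]

(i) At $t=49/50$ this is less than $78.95/79$. All off-diagonal slopes are nonzero, so each
type's best responses to $\sigma$ form exactly her own interval. Let $\sigma'$ be a strategy
used in any equilibrium. By Lemma~\ref{lem:zero}, $\sigma'$ is a best response to $\sigma$, so
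each type bids in her own interval. Also $\sigma$ is a best response to $\sigma'$, so against
$\sigma'$ each type $y$ is indifferent among almost all bids in her interval. In the interior
of that interval only her own type bids. Hence her distribution function under $\sigma'$ is
affine there, with slope $1/(\alpha(y)K(y,y))$, and so it is uniform. Thus $\sigma'=\sigma$.

In the first-price auction, let $b_1:=1-(1-t)/4$. Type $L$ bids $t$. Type $M$ randomizes on
$[t,b_1]$ so that $(1-b)(12+36G_M(b))=12(1-t)$. Type $H$ randomizes above $b_1$ so that
$(2-b)(7+G_H(b))=7(2-b_1)$. Type $L$ cannot gain. On the interval of $M$, the payoff of $H$ is
proportional to $2(1-t)\frac{2-b}{1-b}-(2-b)$, which increases. On the interval of $H$, the
payoff of $M$ is proportional to $6(1-b)+42(2-b_1)\frac{1-b}{2-b}$, which decreases. So this is
an equilibrium. It is efficient, and its revenue is welfare minus payoffs:
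\[
\frac{90+4t-2\big[12(1-t)+7(2-b_1)\big]}{79}=\frac{80-31.5\,(1-t)}{79}=\frac{79.37}{79}.
\]

(ii) At $t=17/18$ the revenue of $\sigma$ is $236/237$. The slopes of $L$ and $M$ on each
other's intervals are zero, so the order $L,M,H$ is also an equilibrium. Its revenue is
\[
\frac2{79}\Big[17\cdot\frac19+54\Big(\frac29+\frac13\Big)
+8\Big(\frac29+\frac23+\frac18\Big)\Big]=\frac{240}{237}. \qedhere
\]
\end{proof}

\section{Auxiliary Results}\label{app:aux}

\begin{lemma}[Ties]\label{lem:ties}
For any distribution function $B$ on $[0,\infty)$,
\[
\int\Phi(B(b-))\,dB(b)\le\bar\Phi\le\int\Phi(B(b))\,dB(b).
\]
Both inequalities are strict if $B$ has an atom.
\end{lemma}

\begin{proof}
Let $b(q)$ be the quantile function of $B$. Then $B(b(q)-)\le q\le B(b(q))$ for $q\in(0,1)$,
and both inequalities are strict inside the interval of quantiles of an atom. Apply the
strictly increasing function $\Phi$ and integrate over $q$.
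\end{proof}

\begin{lemma}[Two Bidders]\label{lem:zero}
Let $n=2$, and let the law of $(\theta,x_1,x_2)$ be symmetric in the two signals, with or
without conditional independence. Then each strategy used in an equilibrium is a symmetric
equilibrium, and any two symmetric equilibria are best responses to each other.
\end{lemma}

\begin{proof}
Let $W(\tau,\sigma)$ be the expectation of $u(\theta)\ind\{\text{win}\}-b/v(x)$ for a bidder
who uses $\tau$ against $\sigma$. The proof of Lemma~\ref{lem:agg} does not use conditional
independence, so that lemma still applies. For $\sigma,\tau\in\Sigma$, put
\[
Z(\tau,\sigma):=W(\tau,\sigma)+C(\sigma)-\E[u]/2 .
\]
The functions $Z(\cdot,\sigma)$ and $W(\cdot,\sigma)$ have the same maximizers. Exactly one
bidder wins, so $Z(\tau,\sigma)=-Z(\sigma,\tau)$. In particular, $\sigma$ is a symmetric
equilibrium if and only if $Z(\cdot,\sigma)\le0$ on $\Sigma$.

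Let $(\sigma_1,\sigma_2)$ be an equilibrium. Then
$Z(\sigma_1,\sigma_2)\ge Z(\sigma_2,\sigma_2)=0$, and likewise $Z(\sigma_2,\sigma_1)\ge0$. So
both are zero, and $Z(\cdot,\sigma_j)\le0$ for $j=1,2$. If $\sigma$ and $\sigma'$ are symmetric
equilibria, then $Z(\sigma',\sigma)\le0$ and $Z(\sigma,\sigma')\le0$. Again both are zero, so
each is a best response to the other.
\end{proof}

\end{document}
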